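\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}{Question}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Discussion}[Theorem]{Discussion}
\numberwithin{equation}{Theorem}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cE}{{\mathcal E}}
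\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\sh}{\mathrm{sh}}

\begin{document}
\title[$F$-coherent rings and local fundamental groups]
{$F$-coherent rings and local fundamental groups, with an application to a question of Artin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Noetherian ring of positive characteristic is $F$-coherent if its perfect closure is coherent. We prove that an excellent ring of dimension at most two is $F$-coherent if and only if its normalization is purely inseparable and its local fundamental groups in codimension two are trivial. We then give, in every positive characteristic, a complete normal two-dimensional hypersurface which is $F$-coherent, and none of whose integral extensions is regular or the perfect closure of a regular ring. This answers a question of Shimomoto for complete rings. It also gives a negative answer to Artin's question on smooth covers of surface singularities, over every algebraically closed field of characteristic $p$ other than $\Fb$.
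\end{abstract}

\maketitle

\section{Introduction}

Throughout, rings are commutative with unity and have prime characteristic $p$. Following Shimomoto~\cite{Shi}, a Noetherian ring $R$ is called \textit{$F$-coherent} if its perfect closure $R^{\infty}$ is a coherent ring. Regular rings are $F$-coherent, and hence so is every Noetherian ring which has the same perfect closure as a regular ring. We study the following problem, which combines Questions 5 and 6 of~\cite{Shi}.

\begin{Problem}
How can one recognize an $F$-coherent ring? Is its perfect closure always the perfect closure of a regular ring?
\end{Problem}

Shimomoto showed that an $F$-coherent ring $R$, under mild hypotheses, has a perfect closure which is normal and is a big Cohen-Macaulay algebra. He deduced that a reduced excellent ring of dimension one is $F$-coherent exactly when its normalization is purely inseparable. For a normal ring of dimension two, however, both of these conclusions hold automatically. A further necessary condition is that the divisor class group be $p$-power torsion (\cite{Pat} and \cite{Asg}, Corollary 2.3), but this is not sufficient in general~\cite{Sim}. Asgharzadeh~\cite{Asg} has recently settled the problem for affine semigroup rings. Our first result is a criterion for all excellent surfaces.

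\begin{MainTheorem}
\label{main-1}
Let $R$ be an excellent ring of dimension at most two. Then $R$ is $F$-coherent if and only if the following conditions hold.
\begin{enumerate}
\item[$\mathrm{(1)}$] The normalization of $R_{\mathrm{red}}$ is purely inseparable over $R_{\mathrm{red}}$.
\item[$\mathrm{(2)}$] For every prime $\fp$ of height two, the punctured spectrum of the strict henselization $R_{\fp}^{\sh}$ is simply connected.
\end{enumerate}
\end{MainTheorem}

Mumford~\cite{Mum} proved that a normal complex surface germ with trivial local fundamental group is smooth. This is false in characteristic $p$, and Main Theorem~\ref{main-1} says that it becomes true when smoothness is replaced by $F$-coherence. The necessity of simple connectedness holds in every dimension at least two (Theorem~\ref{purity}), while its sufficiency fails in dimension three (Example~\ref{three}).

Artin~\cite{Ar77} had proposed another substitute for Mumford's theorem. He asked whether a normal surface germ with finite local fundamental group always has a finite cover by a smooth germ, and verified this for rational double points. Esnault and Viehweg~\cite{EV} studied a variant for the local Nori fundamental group scheme. Our second result answers both Artin's question and the second half of the above problem in the negative.

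\begin{MainTheorem}
\label{main-2}
Let $k$ be an algebraically closed field and let $\theta \in k$ be transcendental over $\Fp$. Put $n=4$ if $p>2$ and $n=5$ if $p=2$, and let $q>n$ be a power of $p$. Then
$$
R=k[[x,y,z]]/\big(z^{q}+x^{n}+y^{n}+(\theta+z)x^{2}y^{n-2}\big)
$$
is a normal $F$-coherent domain with simply connected punctured spectrum. No integral extension of $R$ is a regular ring or the perfect closure of a regular ring. In particular, $R^{\infty}$ is not the perfect closure of any regular ring, and $\Spec R$ has no finite cover by a smooth germ.
\end{MainTheorem}

The closest earlier result is (\cite{Asg}, Theorem 1.1), which gives a normal $F$-coherent local domain whose perfect closure does not come from a regular ring. That ring has completion $\Fp[[u^2,u^3,v]]$. Thus it is not excellent, and the phenomenon disappears upon completion. The case of isolated singularities is raised in the introduction of~\cite{Asg}.

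The proof of Main Theorem~\ref{main-1} adapts to punctured spectra the strategy by which Esnault and Mehta~\cite{EM} proved Gieseker's conjecture (see~\cite{LZ} for normal proper varieties). Hrushovski's theorem produces a Frobenius periodic bundle in a bounded family, and such a bundle comes from an \'etale cover. In the local setting, boundedness comes from the theory of Cohen-Macaulay modules, and a limit argument replaces the specialization map of fundamental groups. The ring in Main Theorem~\ref{main-2} lies on the geometric generic fiber of a map of smooth varieties. Schr\"oer~\cite{Sch} observed that such surface singularities have trivial local fundamental group and free tangent sheaf. We choose one whose derivations can all be integrated, and show that this rules out regular covers.

\section{Preliminaries on perfect closures and \'etale covers}

We write $F$ for the absolute Frobenius map, and $Q$ always denotes a power of $p$. The perfect closure $R^{\infty}$ is the colimit of $R$ along $F$, and $X^{\infty}$ is defined similarly for a scheme $X$. An extension $R \subseteq S$ is \textit{purely inseparable} if each element of $S$ has a $Q$-th power in $R$ for some $Q$. The punctured spectrum of a local ring $R$ is denoted by $U_{R}$. A scheme is \textit{simply connected} if it is connected and all its finite \'etale covers split. A vector bundle $\cE$ is \textit{$F$-trivial} if $F^{e*}\cE$ is free for some $e$.

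A ring is coherent if and only if every map between finite free modules has a finitely generated kernel. In that case the finitely presented modules form an abelian category~\cite{Glaz}. We use the following results of (\cite{Shi}, Section 3). $F$-coherence passes to localizations and descends along faithfully flat maps, and the normalization of a reduced excellent $F$-coherent ring is purely inseparable. Moreover, if $R$ is local and $F$-coherent, so is $R^{\sh}$. Indeed, a standard \'etale $R$-algebra $S$ is a localization of a finite free $R$-algebra, so $S^{\infty}=S \otimes_{R} R^{\infty}$ is coherent, and coherence is preserved by filtered colimits with flat transition maps.

Finite \'etale covers are unaffected by universal homeomorphisms, in particular by purely inseparable extensions. We collect the other results that we need. For a field $L$, let $L\langle x,y \rangle \subseteq L[[x,y]]$ be the henselization of $L[x,y]$ at the origin. Its elements are called \textit{algebraic}. The coefficients of an algebraic series lie in a finitely generated subring of $L$, since a pointed \'etale neighborhood of the origin is defined over such a subring.

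\begin{enumerate}
\item[(A)] (\cite{Elk}, Th\'eor\`eme 5) If $R$ is a henselian Noetherian local ring, then $U_{R}$ and $U_{\widehat{R}}$ have equivalent categories of finite \'etale covers.

\item[(B)] (\cite{LS}) A vector bundle $\cE$ with $F^{e*}\cE \simeq \cE$ for some $e>0$ becomes free on a finite \'etale cover. This holds on any scheme: by Lang's theorem, the bases fixed by the given isomorphism form a $\mathrm{GL}_{r}(\mathbb{F}_{p^e})$-torsor.

\item[(C)] (\cite{Ar69}, Theorems 1.10 and 3.8) A solution in $L[[x,y]]$ of a finite system of polynomial equations over $L\langle x,y \rangle$ can be approximated to any order by algebraic solutions. A complete normal two-dimensional local ring with algebraically closed residue field $k$ is the completion of a $k$-variety at a closed point.

\item[(D)] (\cite{Wang}, Theorem 5.3; see also \cite{Yos}, Chapter 6) For a ring $(R,\fm)$ as in (C), there is $c>0$ such that $\fm^{c}\Ext^{1}_{R}(M,N)=0$ for all maximal Cohen-Macaulay modules $M$ and all finite modules $N$. Equivalently, multiplication by any element of $\fm^{c}$ on $M$ factors through any surjection from a finite free module onto $M$.

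\item[(E)] (\cite{Hr}; \cite{Var}, Theorem 0.1) Let $c_{1},c_{2}:Y \to Z$ be dominant maps of irreducible varieties over $\Fb$. Let $\phi$ be the geometric Frobenius of $Z$ over a finite field of definition. Then for all $N \gg 0$ there is $\xi \in Y(\Fb)$ with $c_{2}(\xi)=\phi^{N}(c_{1}(\xi))$.
\end{enumerate}

\section{$F$-coherent rings and local fundamental groups}

We start by extending the purity theorem of Zariski and Nagata from regular rings to $F$-coherent rings of any dimension.

\begin{Theorem}
\label{purity}
Let $R$ be a normal $F$-coherent local ring, and let $V \subseteq \Spec R^{\sh}$ be an open subset whose complement has codimension at least two. Then $V$ is simply connected.
\end{Theorem}

\begin{proof}
We may assume $R=R^{\sh}$. Then $A=R^{\infty}$ is a coherent strictly henselian domain, and $H^{0}(V^{\infty},\cO)=A$ by normality. Let $\cE$ be a finite \'etale $\cO_{V}$-algebra of rank $r$. Extend $\cE^{\vee}$ to a finite $R$-module, choose a presentation, and dualize it. This gives a sequence $0 \to \cE \to \cO_{V}^{a} \to \cO_{V}^{b}$ which is exact after every base change. So the $A$-algebra $K$ of sections of $\cE$ over $V^{\infty}$ is the kernel of a map $A^{a} \to A^{b}$. It is therefore a finitely presented $A$-module, of rank $r$.

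Since a scheme \'etale over $V^{\infty}$ is perfect, Frobenius is bijective on $K$, as it is on $A$. Hence the finitely generated non-zero ideal $I=\Fitt_{r}(K)$ satisfies $I=F(I) \subseteq I^{2}$, and $I=A$ by Nakayama's lemma. Thus $K$ is generated by $r$ elements, and so it is free. As $K$ is perfect, $\Omega_{K/A}=0$. Therefore $K$ is finite \'etale over $A$, and it splits. So the cover splits over $V^{\infty}$, and hence over $V$.
\end{proof}

In dimension two, coherence can be deduced from a property of vector bundles.

\begin{Lemma}
\label{bundles}
Let $R$ be a normal Noetherian local domain of dimension two. If every vector bundle on $U=U_{R}$ is $F$-trivial, then $R$ is $F$-coherent.
\end{Lemma}

\begin{proof}
Consider a matrix over $R^{\infty}$. After applying a power of the Frobenius automorphism, we may assume that its entries lie in $R$. Since $U$ is regular of dimension one, the kernel $\cE$ of the matrix on $U$ is a vector bundle, and $U^{\infty} \to U$ is flat. As $R^{\infty}=H^{0}(U^{\infty},\cO)$, the kernel over $R^{\infty}$ is the module of sections of the pull-back of $\cE$ to $U^{\infty}$. This pull-back is free of finite rank by hypothesis.
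\end{proof}

To verify the hypothesis of this lemma, we need to vary both the singularity and the bundle in families.

\begin{Discussion}
\label{lattices}
Let $(R,\fm)$ be a complete normal local domain of dimension two with algebraically closed residue field $k$. By (C), $R$ is the completion of a finite free local $k\langle x,y \rangle$-algebra. Choose a basis $e_{0}=1,e_{1},\ldots,e_{l}$ of this algebra with $e_{i} \in \fm$ for $i>0$. The structure constants are algebraic, so they lie in $B_{0}[[x,y]]$ for a finitely generated $\Fb$-algebra $B_{0} \subseteq k$. For a Noetherian $B_{0}$-algebra $B$, the same constants define a ring
$$
R_{B}=B[[x,y]]e_{0} \oplus \cdots \oplus B[[x,y]]e_{l}.
$$
The ideal $\fn_{B}=(x,y,e_{1},\ldots,e_{l})$ is nilpotent modulo $(x,y)$, and $R_{B}/\fn_{B}=B$. Put $U(B)=\Spec R_{B} \setminus V(x,y)$. We have $R_{k}=R$. For a field extension $L$ of $k$, the map $R \to R_{L}$ is regular, so $R_{L}$ is a normal domain.

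Fix $r>0$. A \textit{lattice} over $B$ is an $R_{B}$-module $M$ which is free of rank $r(l+1)$ over $B[[x,y]]$ and locally free of rank $r$ on $U(B)$. It satisfies $M=H^{0}(U(B),M)$. We call $M$ \textit{singular} if $\Fitt_{r}(M) \subseteq \fn_{B}$. When $B$ is a field, this means that $M$ is not free over $R_{B}$. For lattices $M$ and $M'$, we write
$$
M \rightsquigarrow_{e} M' \quad \text{if} \quad F^{e*}(M|_{U(B)}) \simeq M'|_{U(B)}.
$$
All of these notions are preserved by the base change $M \mapsto M \otimes_{R_{B}} R_{B'}$. Over a field $L \supseteq k$, the lattices are the maximal Cohen-Macaulay $R_{L}$-modules of rank $r$, and they correspond to the vector bundles of rank $r$ on $U(L)$.

A module structure on $B[[x,y]]^{r(l+1)}$ is given by the matrices of the $e_{i}$, subject to the multiplication table. For such modules $M,M'$ and an integer $c$, consider the following conditions.
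\begin{enumerate}
\item[$(\mathrm{a}_{c})$] Multiplication by each of $x^{c}$ and $y^{c}$ on $M$ factors $R_{B}$-linearly through $R_{B} \otimes_{B[[x,y]]} M \to M$.
\item[$(\mathrm{b}_{c})$] There are $R_{B}$-linear maps $\alpha:F^{e*}M \to M'$ and $\beta_{x},\beta_{y}:M' \to F^{e*}M$ such that both composites of $\alpha$ with $\beta_{x}$ are $x^{c}$, and both composites of $\alpha$ with $\beta_{y}$ are $y^{c}$.
\end{enumerate}
The module $M$ is locally free on $U(B)$ if and only if $(\mathrm{a}_{c})$ holds for some $c$. For lattices, $M \rightsquigarrow_{e} M'$ if and only if $(\mathrm{b}_{c})$ holds for some $c$. The matrices of the $e_{i}$ give a presentation of $M$ over $R_{B}$, and raising its entries to the power $p^{e}$ gives one of $F^{e*}M$. Hence each condition is a finite system of polynomial equations in the entries of these matrices and in some auxiliary power series, which we call \textit{witnesses}. The coefficients of the equations are polynomials in $x,y$ and the structure constants. Being singular is given by polynomial equations in the constant terms of the matrices.
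\end{Discussion}

The second assertion of the next lemma is a standard form of Maranda's theorem.

\begin{Lemma}
\label{bounded}
Let $L \supseteq k$ be algebraically closed. There is $c>0$ such that all lattices $M,M'$ over $L$ have the following properties.
\begin{enumerate}
\item[$\mathrm{(1)}$] Condition $(\mathrm{a}_{c})$ holds. If $M \rightsquigarrow_{1} M'$, then $(\mathrm{b}_{pc})$ holds with $e=1$.
\item[$\mathrm{(2)}$] If $M$ and $M'$ are isomorphic modulo $(x^{2c},y^{2c})$, then $M \simeq M'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $c$ as in (D) for $R_{L}$, so that $(\mathrm{a}_{c})$ holds. Factor $x^{c}$ as $M \xrightarrow{f} G \xrightarrow{g} M$ with $G$ free. Let $\alpha:F^{*}M \to M'=H^{0}(U(L),F^{*}M)$ be the natural map. Then $F^{*}f$ extends to $f':M' \to F^{*}G$, and we take $\beta_{x}=F^{*}g \circ f'$. The same applies to $y$, which proves (1).

For (2), put $a=x^{c}$ and $b=y^{c}$. Both kill $\Ext^{1}(M,-)$. Let $f:M \to M'/(a^{2},b^{2})M'$ be surjective. The obstruction to lifting $f$ to $M'/a^{2}M'$ lies in $\Ext^{1}(M,M'/a^{2}M')$. The obstruction for $f$ modulo $b$ is $b$ times this class, so it vanishes. Repeating the argument with $a$, we obtain a map $M \to M'$ which agrees with $f$ modulo $(a,b)$. It is surjective by Nakayama's lemma, and bijective since the ranks agree.
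\end{proof}

\begin{Theorem}
\label{trivial}
Let $R$ be a complete normal local domain of dimension two with algebraically closed residue field. If $U_{R}$ is simply connected, then every vector bundle on $U_{R}$ is $F$-trivial.
\end{Theorem}

\begin{proof}
We use the notation of Discussion~\ref{lattices}. Suppose that $\cE$ has rank $r$ and is not $F$-trivial. We shall construct a singular lattice $N$ over $k$ with $N \rightsquigarrow_{e} N$ for some $e>0$. By (B), this contradicts simple connectedness.

\medskip
\textit{Step 1.} Let $L$ be an algebraically closed field of infinite transcendence degree over $k$. We claim that there are a singular lattice $M$ over $L$, an integer $\nu>0$ and $\sigma \in \Aut(L/k)$ with $M \rightsquigarrow_{\nu} \sigma M$.

Let $c$ be as in Lemma~\ref{bounded}. By a \textit{chain} we mean a sequence $(M_{j})_{j \ge 0}$ of singular lattices over $L$ with $M_{j+1} \rightsquigarrow_{1} M_{j}$ for all $j$. Regard as unknowns the coefficients of the matrices of all the $M_{j}$ and of all the witnesses for $(\mathrm{a}_{c})$ and $(\mathrm{b}_{pc})$. Then chains with witnesses are the $L$-points of a countably generated $k$-algebra $C$, which we take to be reduced. The lattices $H^{0}(U_{R},F^{e*}\cE)$ are all singular, so any finitely many of the equations of $C$ have a common solution. Hence $C \ne 0$. Every point of $\Spec C$ underlies an $L$-point, because its residue field is countably generated over $k$.

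Let $V$ be the reduced $k$-scheme of $R/(x^{2c},y^{2c})$-module structures on $k^{D}$, where $D=4c^{2}r(l+1)$. By Rosenlicht's theorem~\cite{Ros} and Noetherian induction, $V$ is a finite disjoint union of $\mathrm{GL}_{D}$-stable locally closed subvarieties $V_{i}$ which have geometric quotients $W_{i}$. Put $W=\coprod W_{i}$. Reduction modulo $(x^{2c},y^{2c})$ attaches to each lattice $M$ over $L$ a point $w(M) \in W(L)$. By Lemma~\ref{bounded}, we have $w(M)=w(M')$ if and only if $M \simeq M'$. Also $w(\sigma M)=\sigma w(M)$ for $\sigma \in \Aut(L/k)$.

Let $\Sigma \subseteq W$ be the set of scheme points underlying $w(M_{0})$ for some chain. Then $\Sigma \cap W_{i}$ is the image of a quasi-compact scheme, namely the preimage of $V_{i}$ in $\Spec C$. So $\Sigma$ contains the generic points of its closure. Let $d$ be the dimension of this closure. The points of $\Sigma$ have transcendence degree at most $d$ over $k$, and those of degree exactly $d$ form a finite non-empty set $\Sigma_{d}$. Choose a chain with $w(M_{0})$ lying over $\Sigma_{d}$.

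By shifting the chain, we see that every $w(M_{j})$ lies over $\Sigma$. Since $M_{j+1}$ determines $M_{j}$, any element of $\Aut(L/k)$ which fixes $w(M_{j+1})$ also fixes $w(M_{j})$. Hence the coordinates of $w(M_{j})$ are algebraic over $k(w(M_{j+1}))$. It follows that every $w(M_{j})$ lies over $\Sigma_{d}$. So there are $j \ge 0$ and $\nu>0$ for which $w(M_{j})$ and $w(M_{j+\nu})$ lie over the same point. They are then conjugate under $\Aut(L/k)$, and $M=M_{j+\nu}$ proves the claim.

\medskip
\textit{Step 2.} We specialize to $\Fb$. By (C) and Lemma~\ref{bounded}(2), we may assume that the matrices of $M$ are algebraic. Then so are those of $\sigma M$, and by (C) we can choose algebraic witnesses. Thus there are finitely generated $\Fb$-algebras
$$
B_{0} \subseteq B \subseteq B' \subseteq L, \qquad \sigma(B) \subseteq B',
$$
with the following property. Put $Z=\Spec B$ and $Y=\Spec B'$, and let $c_{1},c_{2}:Y \to Z$ be induced by the inclusion and by $\sigma$. Then $M$ comes from a singular lattice $\mathbf{M}$ over $B$, and $c_{1}^{*}\mathbf{M} \rightsquigarrow_{\nu} c_{2}^{*}\mathbf{M}$. Both $c_{1}$ and $c_{2}$ are dominant maps over $B_{0}$. Inverting a suitable $f$ in $B$ and $f\sigma(f)$ in $B'$, we may assume that $Z$ is smooth and $c_{1}$ is flat.

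Choose a finite field over which $Y,Z,c_{1},c_{2}$ are defined, and let $\phi$ be its geometric Frobenius. Take $\xi$ and $N$ as in (E) and put $\xi_{i}=\phi^{Ni}(\xi)$. Then
$$
c_{2}(\xi_{i})=c_{1}(\xi_{i+1}) \quad (i \ge 0), \qquad \xi_{m}=\xi_{0} \quad \text{for some } m>0.
$$

\medskip
\textit{Step 3.} We lift this cycle to a periodic module over $O=\Fb[[\pi]]$. Send a regular system of parameters of $Z$ at $c_{1}(\xi_{0})$ to algebraically independent elements of $\pi O$. This defines a map $\gamma_{0}:\Spec O \to Z$, centered at $c_{1}(\xi_{0})$, for which $B \to O$ is injective.

Suppose that $\gamma_{i}:\Spec O_{i} \to Z$ is centered at $c_{1}(\xi_{i})$, where $O_{i}$ is a discrete valuation ring finite over $O_{0}=O$. Since $c_{1}$ is flat, $\gamma_{i}$ lifts over a finite extension $O_{i+1}$ of $O_{i}$ to a map $\Spec O_{i+1} \to Y$ centered at $\xi_{i}$. Let $\gamma_{i+1}$ be its composite with $c_{2}$. All the $\gamma_{i}$ agree on $B_{0}$, and over $O_{i}$ we have $\gamma_{0}^{*}\mathbf{M} \rightsquigarrow_{\nu i} \gamma_{i}^{*}\mathbf{M}$.

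Put $e=\nu m$, $Q=p^{e}$ and
$$
\cN_{j}=F^{ej*}\big(\gamma_{0}^{*}\mathbf{M}|_{U(O)}\big), \qquad N_{j}=H^{0}(U(O),\cN_{j}).
$$
By flat base change, $N_{j} \otimes_{O} O_{jm} \simeq \gamma_{jm}^{*}\mathbf{M}$. By faithful flatness, each $N_{j}$ is therefore a singular lattice over $O$. Since $\xi_{m}=\xi_{0}$, we also have $N_{1}/\pi N_{1} \simeq N_{0}/\pi N_{0}$.

Let $U_{j}=U(O/\pi^{Q^{j}})$, a closed subscheme of $U(O)$. The last isomorphism gives $\psi_{0}:\cN_{1}|_{U_{0}} \simeq \cN_{0}|_{U_{0}}$. As $F^{e}$ maps $U_{j+1}$ into $U_{j}$, we obtain isomorphisms
$$
\psi_{j}:\cN_{j+1}|_{U_{j}} \simeq \cN_{j}|_{U_{j}}, \qquad \psi_{j+1}=F^{e*}\psi_{j}.
$$
Because $N_{j}$ is a lattice, $H^{0}(U_{i},\cN_{j}|_{U_{i}})=N_{j}/\pi^{Q^{i}}N_{j}$ for all $i$. So, putting $\overline{N}_{j}=N_{j}/\pi^{Q^{j}}N_{j}$, the map $\psi_{j}$ identifies $\overline{N}_{j+1}/\pi^{Q^{j}}\overline{N}_{j+1}$ with $\overline{N}_{j}$. The $R_{O}$-module $N'=\varprojlim \overline{N}_{j}$ is then free of rank $r(l+1)$ over $O[[x,y]]$, with $N'/\pi^{Q^{j}}N'=\overline{N}_{j}$. In particular,
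$$
\Fitt_{r}(N') \subseteq \bigcap_{j}\,(\fn_{O}+\pi^{Q^{j}}R_{O})=\fn_{O}.
$$
Pull-back of sections along $F^{e}$ gives $Q$-linear maps $\overline{N}_{j} \to \overline{N}_{j+1}$. They commute with the transition maps, since $\psi_{j+1}=F^{e*}\psi_{j}$. In the limit we get a linear map $\alpha:F^{e*}N' \to N'$ whose restriction to $U_{0}$ is $\psi_{0}$.

\medskip
\textit{Step 4.} We return to $k$. Let $T \subseteq \Spec R_{O}$ be the closed set where $N'$ is not free of rank $r$ or $\alpha$ is not bijective. At a point of $U_{0}$, the module $N'/\pi N'$ is free of rank $r$ and $\pi$ is a non-zero divisor on $N'$. So $N'$ is free of rank $r$ there, and $\alpha$ is bijective by Nakayama's lemma. Thus $T$ meets $V(\pi)$ at most in the closed point of the local ring $R_{O}$, which gives $\dim T \le 1$.

Since $B_{0} \to O$ is injective, there is a field $\Omega$ containing both $O$ and $k$ as $B_{0}$-algebras. A point of $U(\Omega)$ maps to a prime $\fp \subsetneq \fn_{O}$ of $R_{O}$. Then $\dim R_{O}/\fp \ge 2$, so $\fp \notin T$. Hence $N''=N' \otimes_{R_{O}} R_{\Omega}$ is a singular lattice over $\Omega$ with $N'' \rightsquigarrow_{e} N''$.

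By (C), we may replace the matrices and witnesses of $N''$ by algebraic ones with the same constant terms. Their coefficients lie in a finitely generated $k$-subalgebra of $\Omega$. Specializing this algebra to $k$ gives the desired lattice $N$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main-1}]
Condition (1) is necessary by~\cite{Shi}. When it holds, passing to the normalization changes neither the perfect closure nor condition (2). So we may assume that $R$ is a normal domain. Then (2) is necessary by Theorem~\ref{purity}.

Assume (2), and suppose first that $R$ is local of dimension two. The ring $R^{\sh}$ is excellent (\cite{Gre}, Corollary 5.6), so its completion $R_{1}$ is normal. By (A), $U_{R_{1}}$ is simply connected. The ring $R_{1}$ is finite over $P=K[[x,y]]$, where $K$ is separably closed. To make the residue field perfect, put
$$
P'=\bigcup_{Q} K^{1/Q}[[x,y]] \subseteq R_{1}^{\infty}.
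$$
This is a colimit of regular local rings along flat maps, and in each of them $(x,y)$ is the maximal ideal. So $P'$ is a Noetherian regular local ring (\cite{EGA}, $0_{\mathrm{III}}$, 10.3.1.3). Since $P'^{1/p}=P'[x^{1/p},y^{1/p}]$, it is $F$-finite, hence excellent~\cite{Ku76}.

Let $R_{2}$ be the normalization of the finite $P'$-algebra $R_{1}P' \subseteq R_{1}^{\infty}$. As $R_{1}^{\infty}$ is normal, we have $R_{1} \subseteq R_{2} \subseteq R_{1}^{\infty}$. Thus $R_{2}$ is an excellent normal henselian local domain with algebraically closed residue field, and $U_{R_{2}}$ is simply connected. By (A), Theorem~\ref{trivial} and Lemma~\ref{bundles}, the completion of $R_{2}$ is $F$-coherent. Hence so is $R_{2}$. Since $R_{2}^{\infty}=R_{1}^{\infty}$, so is $R_{1}$, and by descent so is $R$.

In general, all local rings of $R$ are now known to be $F$-coherent, and the singular locus of $R$ is a finite set of maximal ideals. Let $H$ be the kernel over $R^{\infty}$ of a matrix, which we may take to have entries in $R$. Let $H_{Q} \subseteq H$ be the finitely generated submodule spanned by the kernel over $R^{1/Q}$, so that $H=\bigcup H_{Q}$. At regular primes we have $H_{Q}=H$ for all $Q$, by the flatness of Frobenius~\cite{Ku69}. At each of the finitely many other primes, equality holds for $Q \gg 0$. Hence $H=H_{Q}$ for some $Q$.
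\end{proof}

\begin{Corollary}
\label{completion}
An excellent local ring of dimension two is $F$-coherent if and only if its completion is $F$-coherent.
\end{Corollary}

\begin{proof}
One direction is descent. Conversely, let $R$ be $F$-coherent. The normalization of $R_{\mathrm{red}}$ is finite and purely inseparable, so its completion has the same perfect closure as $\widehat{R}$. We may thus assume that $R$ is normal. The ring $R_{1}$ in the above proof is then $F$-coherent and faithfully flat over $\widehat{R}$.
\end{proof}

\begin{Example}
\label{three}
The bound on the dimension in Main Theorem~\ref{main-1} is sharp. Let $k$ be algebraically closed and $R=k[[x,y,z,w]]/(xy-zw)$. This is a normal complete intersection of dimension three, so the punctured spectra of its strict henselizations at all primes of height at least two are simply connected (\cite{SGA2}, X, 3.4; the non-maximal primes are regular). However, its class group is $\mathbb{Z}$, so it is not $F$-coherent (\cite{Asg}, Corollary 2.3).
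\end{Example}

\section{$F$-coherent rings without regular covers}

In this section $k,\theta,n,q$ and $(R,\fm)$ are as in Main Theorem~\ref{main-2}. We put
$$
u=\theta+z, \qquad f=x^{n}+y^{n}+ux^{2}y^{n-2}, \qquad h=z^{q}+f,
$$
and $R_{0}=k[x,y,z]/(h)$, so that $R$ is the completion of $R_{0}$ at the origin. The ideal $\fa=(x,y)R$ is $\fm$-primary. The partial derivatives of $h$ are $f_{x}$, $f_{y}$ and $f_{u}=x^{2}y^{n-2}$.

\begin{Lemma}
\label{jacobian}
We have $\fa^{n+1}=\fa^{2}f_{x}+\fa^{2}f_{y}+\fa f_{u}$, and $R$ is a normal domain. Moreover, there are two relations
$$
\delta_{1},\delta_{2} \in \fa^{2} \oplus \fa^{2} \oplus \fa \subseteq R^{3}
$$
on $(f_{x},f_{y},f_{u})$ which are linearly independent in the fiber at every point of $U_{R}$.
\end{Lemma}

\begin{proof}
Since $\theta$ is transcendental, $R$ contains the field $E=\Fp(u)$. We compute in the graded polynomial ring $E[x,y]$, which maps to $R$. For $p>2$, the five forms $xf_{x},yf_{x},xf_{y},yf_{y},f_{u}$ are
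$$
4x^{4}+2ux^{2}y^{2},\quad 4x^{3}y+2uxy^{3},\quad 4xy^{3}+2ux^{3}y,\quad 4y^{4}+2ux^{2}y^{2},\quad x^{2}y^{2}.
$$
They are a basis of the quartic forms, because $u^{2} \ne 4$. For $p=2$ they are
$$
x^{5},\quad x^{4}y,\quad xy^{4}+ux^{3}y^{2},\quad y^{5}+ux^{2}y^{3},\quad x^{2}y^{3}.
$$
These are linearly independent, and their span contains $x^{5},x^{4}y,x^{2}y^{3},y^{5}$, whose multiples include all monomials of degree six. In both cases the first assertion follows. So $R$ is a two-dimensional hypersurface with an isolated singularity, hence normal.

By Hilbert's syzygy theorem, the relations on $(f_{x},f_{y},f_{u})$ over $E[x,y]$ form a free module with a homogeneous basis $\delta_{1},\delta_{2}$. A homogeneous relation has entries of degrees $(j+1,j+1,j)$, and the independence of the five forms gives $j \ge 1$. Finally, $f_{x},f_{y},f_{u}$ generate the unit ideal away from $V(x,y)$. So the relations form a subbundle of $\cO^{3}$ there.
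\end{proof}

The next proposition uses the construction of (\cite{Sch}, Section 1).

\begin{Proposition}
\label{coherent}
The rings $R_{0}$ and $R$ are $F$-coherent, and $U_{R}$ is simply connected.
\end{Proposition}

\begin{proof}
Extend $s=\theta^{q}$ to a transcendence basis of $k$ over $\Fp$, and let $K \subseteq k$ be the separable closure of the field it generates. Then $K/\Fp(s)$ is separable and $k/K$ is purely inseparable. The ring $\Fp(s)[u,x,y]/(u^{q}+f-s)$ is a localization of $\Fp[u,x,y]$. Hence its base change
$$
S_{0}=K[u,x,y]/(u^{q}+f-s)
$$
is regular. Since $u^{q}-s=z^{q}$, we have $R_{0}=S_{0} \otimes_{K} k$, so that $R_{0}^{\infty}=S_{0}^{\infty}$ is coherent. Now apply Corollary~\ref{completion} and Theorem~\ref{purity}.
\end{proof}

The relations $\delta_{1},\delta_{2}$ are derivations of $R$. We now integrate them to a formal flow which does not move the closed point.

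\begin{Lemma}
\label{flow}
There is a $k$-algebra map $\Phi:R \to R[[t_{1},t_{2}]]$, equal to the identity modulo $(t_{1},t_{2})$, with the following properties.
\begin{enumerate}
\item[$\mathrm{(1)}$] For $a \in \fm$, all coefficients of $\Phi(a)$ lie in $\fm$.
\item[$\mathrm{(2)}$] For every $Q$, the map
$$
\Psi_{Q}:R \otimes_{R^{Q}} R \to R[t_{1},t_{2}]/(t_{1}^{Q},t_{2}^{Q}), \qquad a \otimes b \mapsto \Phi(a)b,
$$
is an isomorphism over $U_{R}$. Here $R$ acts on the source through the second factor.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(\xi,\eta,\zeta)$ be a power series in $t=(t_{1},t_{2})$ without constant term, with coefficients in $\fa^{2} \oplus \fa^{2} \oplus \fa$. Expand $h(x+\xi,y+\eta,z+\zeta)$ as a polynomial in $\xi,\eta,\zeta$. The constant term is $h=0$. A monomial $\xi^{i}\eta^{j}\zeta^{l}$ coming from $f$ has its coefficient in $\fa^{n-i-j}$, so it contributes a series with coefficients in $\fa^{n+i+j+l}$. The only other term is $\zeta^{q}$, and $q \ge n+1$. Hence all coefficients of the series $h(x+\xi,y+\eta,z+\zeta)$ lie in $\fa^{n+1}$.

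Start with $(\xi,\eta,\zeta)=t_{1}\delta_{1}+t_{2}\delta_{2}$, for which this series vanishes modulo $(t)^{2}$. Suppose that it vanishes modulo $(t)^{j}$ for some $j \ge 2$. Adding a triple $(\xi',\eta',\zeta')$ which is homogeneous of degree $j$ in $t$ changes the series by $f_{x}\xi'+f_{y}\eta'+f_{u}\zeta'$ modulo $(t)^{j+1}$. By Lemma~\ref{jacobian}, we can choose this triple with coefficients in $\fa^{2} \oplus \fa^{2} \oplus \fa$ so that the series vanishes modulo $(t)^{j+1}$. In the limit, $(x,y,z) \mapsto (x+\xi,y+\eta,z+\zeta)$ defines a map $\Phi$ satisfying (1).

The map $\Psi_{Q}$ is well defined, since $\Phi(a)^{Q} \equiv a^{Q}$ modulo $(t_{1}^{Q},t_{2}^{Q})$. Localize at $\fp \in U_{R}$. The image is an $R_{\fp}$-subalgebra containing $\xi,\eta,\zeta$, whose linear parts span $R_{\fp}t_{1}+R_{\fp}t_{2}$ by Lemma~\ref{jacobian}. As $(t)$ is nilpotent, $\Psi_{Q}$ is surjective at $\fp$. Since $R_{\fp}$ is regular and $R$ has rank $Q^{2}$ over $R^{Q}$, the source is free of rank $Q^{2}$ at $\fp$ by~\cite{Ku69}. So is the target, which proves (2).
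\end{proof}

The lemma implies that differential operators on $R$, even with values in a larger ring, cannot carry an element of $\fm$ to a unit. On a regular ring they can. The use of Frobenius splittings as differential operators in this way goes back to Smith~\cite{Sm}.

\begin{Theorem}
\label{vanishing}
Let $S$ be any regular Noetherian ring and let $\rho:R \to S^{\infty}$ be any ring homomorphism. Then $H^{2}_{\fm}(S^{\infty})=0$.
\end{Theorem}

\begin{proof}
Assume the contrary. After localizing, we may assume that $S$ is local, hence factorial. Both $\rho(x)$ and $\rho(y)$ are non-zero, since otherwise the support would be defined by one equation. Replacing $S$ by some $S^{1/Q}$, we may write $\rho(x)=dx'$ and $\rho(y)=dy'$ in $S$, with $x',y'$ coprime. For the same reason, $V(x',y') \not\subseteq V(d)$. Localize at a minimal prime of $(x',y')$ which does not contain $d$, complete, and extend the coefficient field. We reach the case where
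$$
S=\kappa[[v_{1},v_{2}]], \qquad \kappa \text{ perfect},
$$
and $\rho(x),\rho(y)$ is a system of parameters of $S$.

We next show that $\rho(R) \subseteq S^{1/Q}$ for some $Q$. Give $S^{\infty}$ the $(v_{1},v_{2})$-adic topology. Then $\rho$ is continuous, as $\fa$ is $\fm$-primary. Each $S^{1/Q}$ is closed, being defined by the vanishing of the coefficients of certain monomials with fractional exponents. So the complete ring $R$ is the union of countably many closed subrings $\rho^{-1}(S^{1/Q})$. By Baire's theorem, one of them is open, and it contains $x^{N}R$ for some $N$. For any $a \in R$, the element $\rho(a)=\rho(ax^{N})/\rho(x^{N})$ then lies in the field of fractions of $S^{1/Q}$. It is integral over $S^{1/Q}$, so it belongs to $S^{1/Q}$. Replacing $S$ by $S^{1/Q}$, we may assume $\rho(R) \subseteq S$.

Choose a monomial $v_{1}^{i}v_{2}^{j}$ occurring in $\rho(x)$, and take $Q>\max\{i,j\}$. The monomials with exponents less than $Q$ form a basis of $S$ over $S^{Q}$. Let $\lambda:S \to S^{Q} \subseteq S$ be the coordinate of $v_{1}^{i}v_{2}^{j}$ in this basis. Then $D=\lambda \circ \rho:R \to S$ is $R^{Q}$-linear, and $D(x)$ is a unit.

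On the other hand, the kernel and cokernel of $\Psi_{Q}$ are $R$-modules of finite length. Since $x,y$ is a regular sequence on $S$, both $\Hom_{R}(-,S)$ and $\Ext^{1}_{R}(-,S)$ vanish on such modules. Hence $\Psi_{Q}$ induces a bijection
$$
\Hom_{R}\big(R[t_{1},t_{2}]/(t_{1}^{Q},t_{2}^{Q}),S\big) \simeq \Hom_{R}(R \otimes_{R^{Q}} R,S)=\Hom_{R^{Q}}(R,S).
$$
So $D(x)$ is an $S$-linear combination of coefficients of $\Phi(x)$. By Lemma~\ref{flow}(1), it lies in the proper ideal $\fm S$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main-2}]
The first assertion follows from Lemma~\ref{jacobian} and Proposition~\ref{coherent}. Let $R^{+}$ be the integral closure of $R$ in an algebraic closure of its field of fractions. It is a union of normal two-dimensional local domains finite over $R$. So $x,y$ is a regular sequence on $R^{+}$, and $H^{2}_{\fm}(R^{+}) \ne 0$. Any integral extension $T$ of $R$ admits an $R$-algebra map to $R^{+}$. Since $H^{2}_{\fm}(R^{+})=H^{2}_{\fm}(T) \otimes_{T} R^{+}$, we get $H^{2}_{\fm}(T) \ne 0$. By Theorem~\ref{vanishing}, $T$ is not the perfect closure of a regular ring. Applying this to $T^{\infty}$ shows that $T$ is not regular either.
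\end{proof}

\begin{Remark}
Theorem~\ref{vanishing} also shows that neither $R$ nor $R^{\infty}$ is a pure subring of the perfect closure of a regular ring. Completeness is essential in that theorem, since $R_{0}^{\infty}=S_{0}^{\infty}$. There is no conflict, because $k$ is not contained in any $S_{0}^{1/Q}$.
\end{Remark}

Question 1 of~\cite{Shi} asks which conditions on the fibers of a faithfully flat map make $F$-coherence ascend. By Proposition~\ref{coherent}, the source and all geometric fibers of $R_{0} \to R_{0} \otimes_{k} R_{0}$ are $F$-coherent. Even for this constant family, that is not enough.

\begin{Proposition}
The ring $R_{0} \otimes_{k} R_{0}$ is not $F$-coherent.
\end{Proposition}

\begin{proof}
Put $A=R^{\infty}$, with maximal ideal $\fm_{A}$, and $N=A \otimes_{R} A$. Taking $Q$-th roots of the maps $\Psi_{Q}$ and passing to the colimit, we get a ring map
$$
\Psi:N \to \Gamma=A[t_{1}^{1/p^{\infty}},t_{2}^{1/p^{\infty}}]/(t_{1},t_{2}),
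$$
which is an isomorphism over $U_{R}$. Since $\Gamma$ is a free $A$-module, $\Gamma=H^{0}(U_{R},N)$. By Lemma~\ref{flow}(1), we have $\Psi(N) \subseteq k+\fm_{A}\Gamma$. As $\Gamma/\fm_{A}\Gamma$ has infinite dimension over $k$, the $N$-module $\Gamma$ is not finitely generated.

Let $R'$ be the local ring of $R_{0}$ at the origin, and put $N'=R'^{\infty} \otimes_{R'} R'^{\infty}$, so that $N=N' \otimes_{R'} R$. Suppose that $R_{0} \otimes_{k} R_{0}$ is $F$-coherent. Then $N'$ is a coherent ring, being the quotient of a localization of $(R_{0} \otimes_{k} R_{0})^{\infty}$ by three elements.

Take $c$ as in (D). Multiplication by $x^{c}$ or $y^{c}$ on $R^{1/Q}$ factors through a free $R$-module. So $x^{c}$ and $y^{c}$ kill $H^{i}_{\fm}(R^{1/Q} \otimes_{R} A)$ for $i=0,1$ and all $Q$. They therefore kill the corresponding local cohomology of $N$ and, by faithful flatness, that of $N'$. Let $\overline{N}=N'/(0:_{N'}(x^{c},y^{c}))$, a finitely presented $N'$-module. Then $s \mapsto (x^{c}s,y^{c}s)$ gives an isomorphism
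$$
H^{0}(U_{R'},N') \simeq \{(a,b) \in \overline{N}^{\,2}~|~y^{c}a=x^{c}b\}.
$$
By coherence this is finitely generated over $N'$. Its base change to $R$ is $\Gamma$, which is a contradiction.
\end{proof}

We close with two questions which our methods do not settle. The transcendence of $\theta$ is essential in the proof of Proposition~\ref{coherent}, so one algebraically closed field is left out.

\begin{Question}
Does a complete normal two-dimensional local ring with residue field $\Fb$ and simply connected punctured spectrum have a finite regular extension?
\end{Question}

\begin{Question}
Is the completion of an excellent $F$-coherent local ring of dimension at least three again $F$-coherent? What replaces Main Theorem~\ref{main-1} in these dimensions?
\end{Question}

\end{document}
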